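\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Prob}{\mathcal P}
\newcommand{\Law}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\HH}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pp}{\mathrm{pp}}

\title[Compactness in Continuous Time]{Compactness in Adapted Weak Topologies: Continuous Time and Optimal Rates}
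\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adapted weak topologies refine the weak topology on laws of stochastic processes so as to keep track of the flow of information. In finite discrete time Eder characterized their relatively compact sets by tightness and a modulus of continuity for conditional laws.

We remove the restriction on time. A set of laws of continuous or c\`adl\`ag processes is relatively compact iff it is tight and the \emph{time average} of Eder's modulus vanishes uniformly. The same condition at fixed times may fail at every interior time.

We then make the criterion quantitative. For laws of H\"older paths whose averaged modulus is bounded by a given function, we determine up to constants the optimal bound for the adapted Wasserstein distance in terms of the ordinary one, whatever that function is. The bound is $1/\log(1/\W)$ for a Lipschitz modulus and $1/\log\log(1/\W)$ for a H\"older modulus. The covering numbers of these two classes are triply and quadruply exponential.
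\end{abstract}

\maketitle

\section{Introduction}

Figure \ref{fig} shows a process which rests until time $s$ and then tosses a fair coin to decide whether to move up or down at unit speed. Call its law $\mu_s$. Changing $s$ a little only changes a little the moment at which the coin is revealed, so we expect $\{\mu_s : 0\le s\le1\}$ to be compact in an adapted sense. But fix any $t\in(0,1)$ and take $s$ slightly smaller than $t$. At time $t$ the two possible pasts are almost the same, and yet they predict very different futures. In discrete time this is precisely the behaviour which destroys compactness.

\begin{figure}[h]
\begin{tikzpicture}[xscale=6,yscale=1.5]
\draw[thick] (0,0)--(0.4,0)--(1,0.6);
\draw[thick] (0.4,0)--(1,-0.6);
\draw[dashed] (0.48,0.5)--(0.48,-0.5) node[below]{$t$};
\node[below] at (0,0){$0$};
\node[below] at (0.39,0){$s$};
\end{tikzpicture}
\caption{The two paths of $\mu_s$, observed shortly after they split.}
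\label{fig}
\end{figure}

Topologies which see the flow of information were introduced by Aldous \cite{Al}, Hoover and Keisler \cite{HK}, Hellwig \cite{He}, and Pflug and Pichler \cite{PP}, among others. In finite discrete time they agree \cite{BBBE}. In that setting Eder \cite[Theorem 1.4]{Ed} proved that a set of laws is relatively compact iff it is tight and, at every time, a modulus of continuity of the conditional laws vanishes uniformly. For $\R^d$-valued processes Blanchet, Larsson, Park and Wiesel \cite{BLPW} turned this into upper bounds for the adapted Wasserstein distance $\AW$ in terms of the Wasserstein distance $\W$. For instance, $\AW\le C\sqrt{\W}$ for Lipschitz kernels.

In continuous time Bartl, Beiglb\"ock, Pammer, Schrott and Zhang \cite{BBPSZ} identified a canonical adapted weak topology and a version of $\AW$ which metrizes it. They showed that in the completion, which consists of processes with general filtrations, tightness alone gives relative compactness. This goes back to Hoover \cite{Ho}; see \cite{BBP} for discrete time. He and Yuan \cite{HY} recently studied the approximation of a single diffusion by finitely supported laws in this distance. Here we ask which sets are relatively compact in the space of laws itself, and how compact they are.

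We use a setting which covers discrete and continuous time at once. For a Polish metric space $\X$ with a bounded metric, $\Prob(\X)$ denotes the probability measures on $\X$ with the $1$-Wasserstein metric $\W$. Products carry the sum metric, and we write $\rho$ for the metric of any underlying space.

\begin{definition}
A \emph{path space} is a Polish metric space $S$ with $\rho\le1$, together with a Borel \emph{stopping map} $[0,1]\times S\to S$, $(t,x)\mapsto x^t$, such that
\begin{enumerate}
\item $x^1=x$, and $(x^t)^s=x^s$ for $s\le t$;
\item for each $\mu\in\Prob(S)$, almost every $t$ is \emph{$\mu$-regular}, meaning that $x\mapsto x^t$ is continuous at $\mu$-almost every point.
\end{enumerate}
Stopping is \emph{nonexpansive} if $\rho(x^t,y^t)\le\rho(x,y)$ for all $t,x,y$. For $t>1$ we put $x^t:=x$.
\end{definition}

For Polish $\Z$, the spaces $C([0,1];\Z)$ with the uniform topology and $D([0,1];\Z)$ with the $J_1$-topology are path spaces, with $x^t=x(\cdot\wedge t)$. So are their counterparts on $[0,\infty)$, if we stop at $t/(1-t)$. So is $\Z^N$, if $x^t$ keeps the first $\lceil Nt\rceil$ coordinates and replaces the others by a fixed point, and similarly $\Z^{\mathbb N}$. On $C([0,1];\R^d)$ we always use $\rho(x,y)=1\wedge\|x-y\|_\infty$, for which stopping is nonexpansive.

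Let $X$ be the identity on $S$. For $\mu,\nu\in\Prob(S)$ put
\begin{gather*}
P^\mu_t:=\Law^\mu(X\mid X^t),\qquad \I_t(\mu):=\Law^\mu(X^t,P_t^\mu)\in\Prob(S\times\Prob(S)),\\
\HH(\mu,\nu):=\int_0^1\W(\I_t(\mu),\I_t(\nu))\dd t .
\end{gather*}
The metric $\HH$ induces a time-averaged form of Hellwig's topology, which we call the \emph{information topology}. A coupling $(X,Y)$ of $\mu$ and $\nu$ is \emph{$\eps$-bicausal} if, for every $t$, the path $Y^t$ is conditionally independent of $X$ given $X^{t+\eps}$, and the same holds with $X$ and $Y$ exchanged. Following \cite{BBPSZ},
\[
\AW(\mu,\nu):=\inf\{\eps+\E\rho(X,Y): \eps>0,\ (X,Y)\text{ an $\eps$-bicausal coupling of }\mu,\nu\}.
\]

\begin{definition}[Modulus of Continuity]
For $\theta\in\Prob(\X\times\Y)$ and $\delta\ge0$, Eder's modulus is
\[
\omega_\theta(\delta):=\sup\{\E\rho(V,V'):(U,V)\sim\theta,\ (U',V')\sim\theta,\ \E\rho(U,U')\le\delta\}.
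\]
For $\mu\in\Prob(S)$ we write $\omega^\mu_t:=\omega_{\I_t(\mu)}$ and define the \emph{averaged modulus}
\[
\Omega_\mu(\delta):=\int_0^1\omega^\mu_t(\delta)\dd t .
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $S$ be a path space. For $K\subseteq\Prob(S)$ the following are equivalent.
\begin{enumerate}
\item $K$ is relatively compact in the information topology.
\item $K$ is relatively compact for $\AW$.
\item $K$ is tight and $\displaystyle\lim_{\delta\searrow0}\sup_{\mu\in K}\Omega_\mu(\delta)=0$.
\end{enumerate}
\end{theorem}

For $S=\Z^N$ the integral is a finite average and we recover Eder's theorem. (He conditions the future rather than the whole path. With the sum metric this changes the modulus by at most $\delta$.) For real-valued c\`adl\`ag processes the agreement of Hellwig's topology with that of $\AW$ is due to \cite{BBPSZ}; what is new is (3).

The average is essential. For the laws in Figure \ref{fig} we have $\sup_s\omega_t^{\mu_s}(\delta)\ge1-t$ for all $t\in(0,1)$ and $\delta>0$. On the other hand $\omega^{\mu_s}_t(\delta)$ vanishes for $t\le s$ and is at most $1\wedge\delta/(t-s)$ for $t>s$. Hence $\Omega_{\mu_s}(\delta)\le\delta(1+\log(1/\delta))$ for $\delta\le1$, and Theorem \ref{thm:main} applies.

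On an $\AW$-compact set, $\AW$ and $\W$ are uniformly equivalent. Our second theorem finds the rate. Call $\varphi:(0,\infty)\to(0,\infty)$ a \emph{gauge} if $\varphi$ is nondecreasing, $\varphi(\delta)/\delta$ is nonincreasing and $\varphi(0+)=0$. Gauges are continuous, and for every relatively compact $K$ the function $\delta+\sup_{\mu\in K}\Omega_\mu(\delta)$ is a gauge. Put
\[
\bar\varphi(\delta):=\varphi(\delta)+2\delta,\qquad n_\varphi(w):=\min\{n\ge0:\bar\varphi^{\circ n}(w)\ge1\}.
\]
Thus $n_\varphi(w)$ counts the iterations needed to blow up an error of size $w$ to size one. It tends to infinity as $w\searrow0$. Our model for a compact set of paths is
\[
B:=\{x\in C([0,1];\R):x(0)=0,\ |x(t)-x(s)|\le|t-s|^{1/2}\text{ for all }s,t\},
\]
and $K_\varphi:=\{\mu:\mu(B)=1,\ \Omega_\mu\le\varphi\}$ is relatively compact by Theorem \ref{thm:main}.

\begin{theorem}\label{thm:rate}
Let $\varphi$ be a gauge.
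\begin{enumerate}
\item Let $S$ be a path space with nonexpansive stopping, and let $\mu,\nu\in\Prob(S)$ satisfy $\Omega_\mu,\Omega_\nu\le\varphi$. Suppose that $\sigma\in(0,1)$ and a finite set $F\subseteq S$ satisfy
\[
\int\rho(x,F)\dd\mu\le\sigma,\qquad\int\rho(x,F)\dd\nu\le\sigma,\qquad(1+\log|F|)\,\W(\mu,\nu)\le\sigma^2 .
\]
Then $\AW(\mu,\nu)\le138/n_\varphi(\sigma)$.
\item There are an absolute constant $C$ and a constant $c>0$ depending only on $\varphi(1)$ such that for all $w\in(0,1)$
\[
\frac c{n_\varphi(w)}\le\sup\{\AW(\mu,\nu):\mu,\nu\in K_\varphi,\ \W(\mu,\nu)\le w\}\le\frac C{n_\varphi(w)} .
\]
\end{enumerate}
\end{theorem}

For $\varphi(\delta)=L\delta^\alpha$ and small $w$, the number $n_\varphi(w)$ is of order $\log(1/w)$ if $\alpha=1$, and of order $\log\log(1/w)$ if $0<\alpha<1$. So the polynomial bounds of discrete time do not survive, even for a Lipschitz modulus. For these gauges we also obtain a counterpart of the entropy estimates of Kolmogorov and Tikhomirov \cite{KT} for the Arzel\`a--Ascoli theorem.

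\begin{theorem}\label{thm:entropy}
Let $\varphi(\delta)=L\delta^\alpha$ with $L>0$, and let $N(\eps)$ be the least number of $\AW$-balls of radius $\eps$ which cover $K_\varphi$. As $\eps\searrow0$, with constants depending on $L$ and $\alpha$,
\begin{align*}
\log\log\log N(\eps)&\asymp1/\eps&&\text{if }\alpha=1,\\
\log\log\log\log N(\eps)&\asymp1/\eps&&\text{if }0<\alpha<1 .
\end{align*}
\end{theorem}

Section \ref{sec:other} treats the stronger $J_1$-version of Aldous' topology and an application to diffusions. We do not characterize compactness for the strict bicausal distance, in which no delay $\eps$ is allowed. That distance defines a finer, nonseparable topology \cite{BBPSZ}.

\section{Properties of the Modulus of Continuity}

Everything on the positive side will follow from two estimates. The first compares conditional laws at a single time. The second assembles such comparisons into a bicausal coupling.

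\subsection{Basic properties}

We take the following facts from \cite[Section 2]{Ed}. It is also shown there that the original definition of $\omega_\theta$, which uses subprobabilities, agrees with ours.

\begin{lemma}[Eder]\label{lem:eder}
The function $\omega_\theta$ is nondecreasing, and $\omega_\theta(\delta)/\delta$ is nonincreasing on $(0,\infty)$. For $\delta>0$ the map $\theta\mapsto\omega_\theta(\delta)$ is continuous. If $\theta$ is concentrated on the graph of a Borel function $\X\to\Y$, then $\omega_\theta(0+)=0$.
\end{lemma}

Disintegrating $\mathrm dt\otimes\mu$ along $(t,x)\mapsto(t,x^t)$ gives a Borel kernel which is a version of $P^\mu_t$ for almost every $t$. So the integrands defining $\HH$ and $\Omega_\mu$ are Lebesgue measurable. Each $\I_t(\mu)$ lives on a graph and $\omega_t^\mu\le1$. Dominated convergence therefore gives
\begin{equation}\label{eq:single}
\Omega_\mu(0+)=0\qquad\text{for every }\mu\in\Prob(S).
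\end{equation}

Since $\mu$ is the mean of $P_t^\mu$ and $\W$ is convex, $\W\le\HH$. Clearly $\W\le\AW$, and the product coupling shows $\AW\le1$. The triangle inequality for $\AW$ follows by gluing two couplings conditionally independently over the common marginal, which adds the delays. In \cite{BBPSZ} filtrations are made right-continuous. This changes delays by an arbitrarily small amount, so it does not affect $\AW$.

If couplings $(X,Y_n)$ with $X\sim\mu$ satisfy $\E\rho(X,Y_n)\to0$, their laws converge weakly to the diagonal coupling of $\mu$. The continuous mapping theorem then gives
\begin{equation}\label{eq:regular}
\E\rho(X^t,Y_n^t)\to0\qquad\text{for every $\mu$-regular }t.
\end{equation}

The next lemma records a gluing argument from \cite[Sections 2.3 and 4]{Ed}.

\begin{lemma}\label{lem:glue}
Let $\theta,\theta'\in\Prob(\X\times\Y)$ and $h:=\W(\theta,\theta')$.
\begin{enumerate}
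\item If $(U,V)\sim\theta$ and $(U',V')\sim\theta'$, then $\E\rho(V,V')\le\omega_\theta(\E\rho(U,U')+h)+h$.
\item $\omega_{\theta'}(\delta)\le\omega_\theta(\delta+2h)+2h$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), adjoin $(U'',V'')\sim\theta$ optimally coupled to $(U',V')$. Then $\E\rho(U,U'')\le\E\rho(U,U')+h$ and $\E\rho(V,V')\le\E\rho(V,V'')+h$. For (2), do the same on both sides of a coupling of $\theta'$ with itself.
\end{proof}

\subsection{Comparing conditional laws}

To compare two conditional laws we blur the variables on which we condition. In \cite{BLPW} this is done by convolution in $\R^d$. On a path space we use a random label with exponential weights instead, in the spirit of the random decompositions of \cite{MPX}. The price is only the logarithm of the number of labels.

\begin{lemma}\label{lem:labels}
Let $(U,V)$ and $(U',V')$ be $\X\times\Y$-valued random variables on one probability space, and let the metric of $\Y$ be at most $1$. Put $P:=\Law(V\mid U)$ and $\theta:=\Law(U,P)$, and define $P',\theta'$ likewise. If $\sigma>0$ and $F\subseteq\X$ is a finite set with $\E\rho(U,F)\le\sigma$ and $\E\rho(U',F)\le\sigma$, then
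\[
\W(\theta,\theta')\le\omega_\theta(4\sigma)+\omega_{\theta'}(4\sigma)+\E\rho(V,V')+\Big(1+\frac{6\log|F|}\sigma\Big)\E\rho(U,U').
\]
\end{lemma}

\begin{proof}
Let $\beta:=\sigma^{-1}\log|F|$, and for $j\in F$ put
\[
\lambda_j(u):=e^{-\beta\rho(u,j)}\Big/\sum_{i\in F}e^{-\beta\rho(u,i)} .
\]
The denominator is at least $e^{-\beta\rho(u,F)}$, and the entropy of $\lambda(u)$ is at most $\log|F|$. Hence
\begin{equation}\label{eq:radius}
\sum_j\lambda_j(u)\rho(u,j)\le\rho(u,F)+\sigma .
\end{equation}
(For $|F|=1$ this is trivial.) Moreover $\lambda_j(u')\ge e^{-2\beta\rho(u,u')}\lambda_j(u)$, so $\lambda(u)$ and $\lambda(u')$ differ by at most $2\beta\rho(u,u')$ in total variation. Given $(U,V,U',V')$, draw $(J,J')$ from a maximal coupling of $\lambda(U)$ and $\lambda(U')$. Then
\[
\PP(J\ne J')\le2\beta\,\E\rho(U,U').
\]

Put $Q_j:=\Law(V\mid J=j)$ and $Q'_j:=\Law(V'\mid J'=j)$. Since $J$ and $V$ are conditionally independent given $U$, we have $Q_J=\E[P\mid J]$. Let $(\tilde U,\tilde P)$ be a conditionally independent copy of $(U,P)$ given $J$. By \eqref{eq:radius}, $\E\rho(U,\tilde U)\le2\E\rho(U,J)\le4\sigma$. Convexity of $\W$ gives
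\[
\E\W(P,Q_J)\le\E\W(P,\tilde P)\le\omega_\theta(4\sigma).
\]
In the same way $\E\W(P',Q'_{J'})\le\omega_{\theta'}(4\sigma)$.

By Kantorovich duality there are $1$-Lipschitz functions $g_j:\Y\to[0,1]$ with $\W(Q_j,Q_j')=Q_j(g_j)-Q'_j(g_j)$. Therefore
\begin{align*}
\E\W(Q_J,Q'_{J'})&\le\E[Q_J(g_J)-Q'_J(g_J)]+\PP(J\ne J')\\
&\le\E[g_J(V)-g_{J'}(V')]+2\PP(J\ne J')\\
&\le\E\rho(V,V')+3\PP(J\ne J').
\end{align*}
We add the three bounds and use $\W(\theta,\theta')\le\E\rho(U,U')+\E\W(P,P')$.
\end{proof}

\subsection{Composition along a grid}

The following is the usual stepwise construction of bicausal couplings (cf.\ \cite{PP,BBBE}), with the errors expressed through the modulus.

\begin{lemma}\label{lem:grid}
Let $\mu,\nu\in\Prob(S)$, and let $0=t_0<t_1<\dots<t_m=1$ have steps of length at most $\eps$. Put $h_k:=\W(\I_{t_k}(\mu),\I_{t_k}(\nu))$. There are couplings $\pi_1,\dots,\pi_m$ of $\mu$ and $\nu$ such that $d_k:=\int\rho(x,y)\dd\pi_k$ and $e_k:=\int\rho(x^{t_k},y^{t_k})\dd\pi_k$ satisfy
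\[
d_1=\W(\mu,\nu),\qquad d_{k+1}\le\omega^\mu_{t_k}(e_k+h_k)+h_k,\qquad\AW(\mu,\nu)\le\eps+d_m .
\]
\end{lemma}

\begin{proof}
Let $\pi_1$ be optimal for $\W(\mu,\nu)$. To obtain $\pi_{k+1}$, first sample $(X^{t_k},Y^{t_k})$ according to $\pi_k$. Then sample $(X,Y)$ from an optimal coupling of the corresponding conditional laws $P^\mu_{t_k}$ and $P^\nu_{t_k}$, chosen measurably \cite[Corollary 5.22]{Vi}. The result is a coupling of $\mu$ and $\nu$ under which $(X^{t_k},Y^{t_k})$ has the same law as under $\pi_k$. Its cost is $\E_{\pi_k}\W(P^\mu_{t_k},P^\nu_{t_k})$, so Lemma \ref{lem:glue}(1) gives the recursion.

We claim that under $\pi_j$
\begin{equation}\label{eq:causal}
\Law(X\mid X^{t_k},Y^{t_k})=P^\mu_{t_k}\qquad\text{for }1\le k<j.
\end{equation}
Assume this for $j$. Under $\pi_{j+1}$ the identity holds for $k=j$ by construction. For $k<j$ its left side is therefore $\E[P^\mu_{t_j}\mid X^{t_k},Y^{t_k}]$, which may be computed under $\pi_j$. By the induction hypothesis and the tower property it equals $P^\mu_{t_k}$. This proves the claim.

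So under $\pi_m$ the path $Y^{t_k}$ is conditionally independent of $X$ given $X^{t_k}$, for $1\le k\le m$. The same holds with $X$ and $Y$ exchanged. For each $t$ there is such a grid point in $[t,t+\eps]$, so $\pi_m$ is $\eps$-bicausal.
\end{proof}

\section{Relative Compactness in Continuous Time}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a sequence $(\mu_n)$ and a law $\mu$ we abbreviate $h_n(t):=\W(\I_t(\mu_n),\I_t(\mu))\le2$.

\emph{(3) implies (1).} By Prokhorov's theorem, any sequence in $K$ has a subsequence $(\mu_n)$ which converges weakly to some $\mu$. Let $(X,Y_n)$ be optimal couplings of $\mu$ and $\mu_n$, and fix $\sigma>0$. For a $\mu$-regular $t$ choose a finite set $F$ with $\E\rho(X^t,F)<\sigma$. By \eqref{eq:regular}, also $\E\rho(Y_n^t,F)\le\sigma$ for large $n$. Lemma \ref{lem:labels}, applied to $(X^t,X)$ and $(Y_n^t,Y_n)$, shows that
\[
\big(h_n(t)-\omega^{\mu_n}_t(4\sigma)-\omega^\mu_t(4\sigma)\big)^+\to0 .
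\]
By dominated convergence,
\[
\limsup_n\HH(\mu_n,\mu)\le\sup_{\nu\in K}\Omega_\nu(4\sigma)+\Omega_\mu(4\sigma).
\]
The right side vanishes as $\sigma\searrow0$, by (3) and \eqref{eq:single}.

\emph{(1) implies (3).} Tightness follows from $\W\le\HH$. If the second condition fails, there are $\mu_n\in K$ and $\delta_n\searrow0$ with $\inf_n\Omega_{\mu_n}(\delta_n)>0$. After passing to a subsequence, $\HH(\mu_n,\mu)\to0$ for some $\mu$, and $h_n(t)\to0$ for almost every $t$. For such $t$, Lemmata \ref{lem:glue}(2) and \ref{lem:eder} give
\[
\omega^{\mu_n}_t(\delta_n)\le\omega^\mu_t(\delta_n+2h_n(t))+2h_n(t)\to0 .
\]
Hence $\Omega_{\mu_n}(\delta_n)\to0$, a contradiction.

The equivalence of (1) and (2) follows from Lemma \ref{lem:same} below.
\end{proof}

The remaining lemma corresponds to part of \cite[Theorem 1.1]{BBPSZ}. We prove it because our path spaces are more general.

\begin{lemma}\label{lem:same}
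$\HH(\mu_n,\mu)\to0$ iff $\AW(\mu_n,\mu)\to0$.
\end{lemma}

\begin{proof}
Let $\HH(\mu_n,\mu)\to0$. It is enough to treat subsequences along which $h_n(t)\to0$ almost everywhere. Given $\eps>0$, choose a grid with steps at most $\eps$ whose interior points are $\mu$-regular and satisfy $h_n(t_k)\to0$. Apply Lemma \ref{lem:grid} to $\mu$ and $\mu_n$, and let $n\to\infty$. We have $d_1\to0$. If $d_k\to0$ with $k<m$, then $e_k\to0$ by \eqref{eq:regular}, and so $d_{k+1}\to0$ by Lemma \ref{lem:eder}. Thus $\limsup_n\AW(\mu_n,\mu)\le\eps$.

Conversely, let $(X,Y_n)$ be $\eps_n$-bicausal couplings of $\mu$ and $\mu_n$ with cost at most $\eps_n\to0$. Let $g:S\to[0,1]$ be $1$-Lipschitz, and put $M_t:=\E[g(X)\mid X^t]$ and $v(t):=\E M_t^2$. By causality $\E[g(X)\mid X^{t+\eps_n},Y_n^t]=M_{t+\eps_n}$. Hence
\[
\E[g(X)\mid X^t,Y_n^t]-M_t=\E[M_{t+\eps_n}-M_t\mid X^t,Y_n^t].
\]
The second moment of the right side is at most $v(t+\eps_n)-v(t)$. As $v$ is monotone with values in $[0,1]$, this has integral at most $\eps_n$ over $[0,1]$. Arguing in the same way for $Y_n$, and using $\E|g(X)-g(Y_n)|\le\eps_n$, we get
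\[
\int_0^1\E\big|P_t^\mu(g)-P_t^{\mu_n}(g)\big|\dd t\le2\sqrt{\eps_n}+\eps_n\to0 .
\]

Fix $\eta>0$ and a finite set $F\subseteq S$. There is a finite family $\mathcal G$ of such functions $g$ which approximates all of them to within $\eta$ on $F$. By duality, for all $P,P'\in\Prob(S)$,
\[
\W(P,P')\le\sum_{g\in\mathcal G}|P(g)-P'(g)|+2\eta+2\int\rho(x,F)\dd(P+P').
\]
Consequently $\limsup_n\int_0^1\E\W(P_t^\mu,P_t^{\mu_n})\dd t\le2\eta+4\int\rho(x,F)\dd\mu$, which can be made arbitrarily small. Together with \eqref{eq:regular} this gives $\HH(\mu_n,\mu)\to0$.
\end{proof}

\section{The Optimal Rate}

\subsection{The upper bound}

We would like to run Lemma \ref{lem:grid} for about $n_\varphi(\sigma)$ steps. The difficulty is that only the time average of the modulus is controlled, and the bad times may be different at different scales. The next lemma shows that one extra application of $\bar\varphi$ takes care of all scales together.

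\begin{lemma}\label{lem:envelope}
Let $\Omega_\mu,\Omega_\nu\le\varphi$ and $\sigma>0$. Put $f_t:=\omega^\mu_t+\omega^\nu_t$ and $a_i:=\bar\varphi^{\circ i}(\sigma)$. Then
\[
G(t):=\sup_{i\ge0}\frac{f_t(a_i)}{a_{i+2}}\qquad\text{satisfies}\qquad\int_0^1G(t)\dd t\le6 .
\]
\end{lemma}

\begin{proof}
The ratios $s_i:=a_{i+1}/a_i$ are nonincreasing and at least $2$, and $\int_0^1f_t(a_i)\dd t\le2a_{i+1}$. For $\ell\ge1$ let $L_\ell:=\{i\ge0:2^\ell\le s_{i+1}<2^{\ell+1}\}$. Suppose that $L_\ell$ is nonempty, with least element $j$. Then
\[
\int_0^1\frac{f_t(a_j)}{a_{j+2}}\dd t\le\frac2{s_{j+1}}\le2\cdot2^{-\ell}.
\]
For every other $i\in L_\ell$, since $f_t(\delta)/\delta$ is nonincreasing,
\[
\frac{f_t(a_i)}{a_{i+2}}=\frac1{s_is_{i+1}}\,\frac{f_t(a_i)}{a_i}\le4^{-\ell}\,\frac{f_t(a_{j+1})}{a_{j+1}} .
\]
The last expression does not depend on $i$, and its integral is at most $4^{-\ell}\cdot2s_{j+1}\le4\cdot2^{-\ell}$. So the supremum over $L_\ell$ has integral at most $6\cdot2^{-\ell}$. Now sum over $\ell$.
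\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}(1)]
Let $N:=n_\varphi(\sigma)\ge1$. Since $\AW\le1$ we may assume $N\ge46$. We keep the notation of Lemma \ref{lem:envelope} and use repeatedly that $a_{i+1}\ge2a_i$.

Let $(X,Y)$ be an optimal coupling of $\mu$ and $\nu$. Apply Lemma \ref{lem:labels} to $(X^t,X)$, $(Y^t,Y)$ and the set $\{x^t:x\in F\}$. As stopping is nonexpansive, we obtain for every $t$
\[
\W(\I_t(\mu),\I_t(\nu))\le f_t(4\sigma)+6\sigma\le(G(t)+1)\,a_4 .
\]

Let $n:=\lfloor(N-1)/23\rfloor\ge N/46$. For $k=1,\dots,n$ choose $t_k\in(\frac{k-1}n,\frac kn)$ such that $G(t_k)$ is at most the mean of $G$ on this interval, and put $t_{n+1}:=1$. This grid has steps at most $2/n$, and $\sum_{k\le n}G(t_k)\le6n$. The integers $g_k:=\lceil\log_2(G(t_k)+2)\rceil\le G(t_k)+2$ therefore have sum at most $8n$.

Now apply Lemma \ref{lem:grid}. We have $e_k\le d_k$ and $d_1\le a_4$. If $d_k\le a_i$ with $i\ge4$, then $e_k+h_k\le(G(t_k)+2)a_i\le a_{i+g_k}$, and so
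\[
d_{k+1}\le G(t_k)\,a_{i+g_k+2}+a_{i+g_k}\le a_{i+2g_k+2}.
\]
After $n$ steps,
\[
d_{n+1}\le a_{4+18n}\le a_{22n}\le2^{-n}a_{N-1}<2^{-n}.
\]
Hence $\AW(\mu,\nu)\le3/n\le138/N$.
\end{proof}

\subsection{Passing on a secret}\label{sec:example}

For the lower bounds we construct processes which differ only by a tiny initial signal, but for which every almost bicausal coupling amplifies this difference $n$ times. Processes which can only be told apart by iterating conditional laws appear in \cite{HK} and \cite[Section 7]{BBP}. Here we need a discrepancy which survives all $n$ stages with probability at least $1/2$, while the modulus stays under control.

At each stage the process announces a secret, together with a hint about the next secret. Different secrets produce hints which are almost incompatible. To arrange this we use graphs of low-degree polynomials, as in the designs of Nisan and Wigderson \cite{NW}. Between the stages nothing happens, which makes a small delay useless; such pauses are also used in \cite{HY}.

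Fix a gauge $\varphi$ and put
\[
\hat\varphi(\delta):=\varphi(\delta)+16\delta,\qquad\eta:=\frac{\varphi(1)}{\varphi(1)+16}.
\]
On $(0,1]$ we have $\varphi(\delta)\ge\varphi(1)\delta$, and so $\eta\hat\varphi\le\varphi$ there. Let $n$ be large in terms of $\eta$. Define amplitudes $b_0,\dots,b_n$ and word lengths $m_1,\dots,m_n$ backwards by
\begin{align*}
b_n&:=1/n,&\hat\varphi(b_k)&=4b_{k+1},\\
m_n&:=\lfloor\sqrt n\rfloor,&m_k&:=\min\{\lfloor b_k^{-1/2}\rfloor,\ m_{k+1}^2\},
\end{align*}
and put $m_0:=m_1$. Then $b_k\le b_{k+1}/4$ and $m_k\ge m_{k+1}$.

For $1\le k\le n$ let $\mathbb F_k$ be the field with $q_k:=2^{m_k}$ elements, and let $A_k:=\mathbb F_k\times\mathbb F_k$. Let $\Pi_k$ be the set of polynomials over $\mathbb F_k$ with constant term zero and degree at most $q_k/(2n)$, so that $\log_2|\Pi_k|=m_k\lfloor q_k/(2n)\rfloor$. Since $m_k\ge\lfloor\sqrt n\rfloor$, we have $\lfloor q_k/(2n)\rfloor\ge2m_k$ for large $n$. Hence $\log_2|A_k|\le2m_{k+1}^2\le\log_2|\Pi_{k+1}|$ for $1\le k<n$. Put $A_0:=\Pi_1$. For $0\le k<n$ we can thus fix an injection $A_k\to\Pi_{k+1}$, which we write as $a\mapsto p_a$.

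Given $a\in A_0$, set $\xi_0:=a$, and let the \emph{secrets} $\xi_k=(u_k,v_k)$, $1\le k\le n$, be independent and uniform on $A_k$. The \emph{hints} are
\[
c_k:=v_{k+1}-p_{\xi_k}(u_{k+1})\in\mathbb F_{k+1},\qquad0\le k<n .
\]
The $k$-th \emph{message} consists of the bits of $\xi_k$ followed by the bits of $c_k$, padded with zeros to length $3m_k$. In message $0$ we omit $\xi_0$, and in message $n$ there is no hint.

It remains to write the messages into a path. Let $\tau:=\eta/(2n+2)$ and $T_k:=1-\eta+2k\tau$. We call $[T_k,T_k+\tau]$ the $k$-th \emph{block} and divide it into $3m_k$ equal slots, one for each bit of message $k$. On a slot with bit $1$ the path is $b_k\sqrt{2\min(r,1-r)}$, where $r\in[0,1]$ is the relative position in the slot. Everywhere else the path is zero. Call the resulting law $\mu_a$.

\begin{lemma}\label{lem:example}
If $n\ge n_0(\eta)$, then $\mu_a\in K_\varphi$ for all $a\in A_0$, and for $a\ne a'$
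\[
\W(\mu_a,\mu_{a'})\le b_0,\qquad\AW(\mu_a,\mu_{a'})\ge\frac\eta{2n+2}.
\]
\end{lemma}

\begin{proof}
\emph{Paths.} A bump in block $k$, extended by zero, has $\frac12$-H\"older constant at most $b_k(6m_k/\tau)^{1/2}$. Since $m_kb_k^2\le b_k^{3/2}\le n^{-3/2}$, this is at most $1$ for large $n$. The path is the maximum of its bumps, so it lies in $B$. If we use the same $\xi_1,\dots,\xi_n$ for $a$ and $a'$, the paths differ only in block $0$. Thus $\W(\mu_a,\mu_{a'})\le b_0$.

\emph{The adapted distance.} Let $(X,Y)$ be an $\eps$-bicausal coupling of $\mu_a$ and $\mu_{a'}$ with $\eps<\tau$. Denote the secrets and hints of $Y$ by $\xi'_k$ and $c'_k$. Fix $0\le k<n$ and let $s:=T_k+\tau$. Because of the pause after block $k$ we have $X^{s+\eps}=X^s$. So $Y^s$ is conditionally independent of $X$ given $X^s$.

The path $X^s$ carries exactly the information $(\xi_1,\dots,\xi_k,c_k)$. Therefore, given $(X^s,Y^s)$, the secret $\xi_{k+1}$ is uniform on the $q_{k+1}$ points of the graph of $p_{\xi_k}+c_k$. The secret $\xi'_{k+1}$ lies on the graph of $p_{\xi'_k}+c'_k$, which is determined by $Y^s$. If $\xi_k\ne\xi'_k$, the difference of these two polynomials is nonconstant, so their graphs share at most $q_{k+1}/(2n)$ points. Hence
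\[
\PP(\xi_k\ne\xi'_k,\ \xi_{k+1}=\xi'_{k+1})\le\frac1{2n}.
\]
As $\xi_0\ne\xi_0'$, summing over $k$ gives $\PP(\xi_n\ne\xi_n')\ge1/2$. On this event $\rho(X,Y)\ge b_n$, so $\E\rho(X,Y)\ge1/(2n)\ge\tau$. Couplings with $\eps\ge\tau$ pay at least $\tau$ for the delay. Thus $\AW(\mu_a,\mu_{a'})\ge\tau$.

\emph{The modulus.} For $t\le1-\eta$ the stopped path is deterministic, so $\omega_t^{\mu_a}=0$. Now let $T_k<t<T_k+2\tau$. If $t$ is in the interior of a slot, let $r_t$ be its relative position there. Otherwise let $r_t:=1$. Put $b_{n+1}:=b_n$. Take two possible stopped paths at time $t$, at distance $d>0$, and let $P,P'$ be the associated conditional laws. Recall that block $j$ is a function of $(\xi_j,\xi_{j+1})$. There are three cases.

(a) \emph{The stopped paths differ in block $k$.} Then $d\ge b_k\sqrt{r_t}$. The blocks from $k+2$ on are independent of $X^t$, so $P$ and $P'$ can be coupled to agree on them. On the other blocks all paths take values in $[0,b_{k+1}]$. Hence $\W(P,P')\le b_{k+1}$.

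(b) \emph{They agree in block $k$ but differ in block $k-1$.} Then $d\ge b_{k-1}$. If the transmission of $c_k$ has not begun, the blocks from $k+1$ on are independent of $X^t$. If it has begun, the observed part of block $k$ reveals $\xi_k$, and given $\xi_k$ the blocks before $k$ are independent of the blocks from $k$ on. Either way, the blocks from $k+1$ on have the same law under $P$ and $P'$. Hence $\W(P,P')\le b_k$.

(c) \emph{They agree in blocks $k-1$ and $k$.} Block $k-1$ reveals $\xi_{k-1}$, and given $\xi_{k-1}$ the earlier blocks are independent of the blocks from $k-1$ on. So the path after time $t$ has the same law under $P$ and $P'$. Hence $\W(P,P')\le d$.

For $k=0$ only (a) occurs. In all cases $\W(P,P')\le\Psi_t(d)$, where
\[
\Psi_t(d):=d+b_k\min\Big\{1,\frac d{b_{k-1}}\Big\}+\frac{b_{k+1}}{\sqrt{r_t}}\min\Big\{1,\frac d{b_k}\Big\}
\]
and the middle term is omitted for $k=0$. Since $\Psi_t$ is concave and increasing, Jensen's inequality gives $\omega_t^{\mu_a}\le\Psi_t$. We have $4b_{j+1}\le\hat\varphi(b_j)$, and $\hat\varphi(b)\min\{1,\delta/b\}\le\hat\varphi(\delta)$ because $\hat\varphi$ is a gauge. Therefore
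\[
\omega^{\mu_a}_t(\delta)\le\Big(\frac1{16}+\frac14+\frac1{4\sqrt{r_t}}\Big)\hat\varphi(\delta).
\]
The mean of $r_t^{-1/2}$ over a slot is $2$. Integrating over $[1-\eta,1]$ yields $\Omega_{\mu_a}\le\eta\hat\varphi\le\varphi$ on $(0,1]$. For $\delta>1$ we have $\Omega_{\mu_a}(\delta)=\Omega_{\mu_a}(1)\le\varphi(\delta)$.
\end{proof}

\subsection{Matching the bounds}

We use the classical fact \cite{KT} that, for an absolute constant $A$ and all $\sigma\in(0,1)$, the set $B$ has a $\sigma$-net with at most $\exp(A\sigma^{-2})$ elements.

\begin{proof}[Proof of Theorem \ref{thm:rate}(2)]
Let $N:=n_\varphi(w)\ge1$. For the lower bound apply Lemma \ref{lem:example} with the least even $n\ge\max\{n_0(\eta),2N\}$. We have $\bar\varphi(b_k)\le4b_{k+1}\le b_{k+2}$ for $k\le n-2$. Hence $\bar\varphi^{\circ n/2}(b_0)\le b_n<1$, whereas $\bar\varphi^{\circ n/2}(w)\ge1$. It follows that $b_0<w$. So the supremum is at least $\eta/(2n+2)\ge c/N$.

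For the upper bound let $w_0:=(1+A)^{-5}$. If $w>w_0$, then $N$ is bounded by an absolute constant and $\AW\le1$ suffices. If $w\le w_0$, part (1) applies with $\sigma:=w^{1/5}$ and a $\sigma$-net of $B$. It remains to compare $n_\varphi(\sigma)$ with $N$.

Put $w_i:=\bar\varphi^{\circ i}(w)$. The sequence $\log w_i$ has nonincreasing increments, and $\log w_N\ge0$. Hence $w_i\ge w^{1-i/N}$ for $0\le i\le N$. Taking $i=\lceil4N/5\rceil$ gives $w_i\ge\sigma$, and so
\[
n_\varphi(\sigma)\ge n_\varphi(w_i)=N-i\ge N/5-1 .
\]
Since also $n_\varphi(\sigma)\ge1$, we conclude that $n_\varphi(\sigma)\ge N/10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Move a law on $B$ to a $w/4$-net with $M$ points, and round its weights to multiples of $1/\lceil4M/w\rceil$. This changes it by at most $w/2$ in $\W$. So $K_\varphi$ is covered by $\exp\exp(Cw^{-2})$ sets of $\W$-diameter at most $w$. By Theorem \ref{thm:rate}(2) these sets have $\AW$-diameter less than $\eps$ if we take $w=\exp(-C'/\eps)$ for $\alpha=1$, or $w=\exp(-\exp(C'/\eps))$ for $\alpha<1$. This proves the upper bounds.

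For the lower bounds take $n:=\lfloor\eta/(5\eps)\rfloor$ in Lemma \ref{lem:example}. For small $\eps$ the laws $\mu_a$ are more than $2\eps$ apart, so
\[
\log_2N(\eps)\ge\log_2|A_0|=m_1\lfloor2^{m_1}/(2n)\rfloor\ge2^{m_1/2}.
\]
Unwinding the recursion for $m_k$ gives
\[
m_1=\min_{1\le j\le n}\lfloor b_j^{-1/2}\rfloor^{2^{j-1}} .
\]
From $b_j\le4^{j-n}/n$ we get $\lfloor b_j^{-1/2}\rfloor\ge2^{n-j+1}$, and therefore $m_1\ge2^n$. This settles the case $\alpha=1$.

If $\alpha<1$, fix $1<\gamma<\min\{2,1/\alpha\}$. Since $Lb_k^\alpha\le4b_{k+1}$ and $b_{k+1}\le1/n$, we have $b_k\le b_{k+1}^\gamma$ for large $n$. Hence $\lfloor b_j^{-1/2}\rfloor\ge2^{\gamma^{n-j}}$, and therefore $m_1\ge2^{\gamma^{n-1}}$.
\end{proof}

\section{Other Applications of the Modulus of Continuity}\label{sec:other}

\begin{remark}
Let $S=D([0,1];\R)$. By \cite[Theorem 1.1]{BBPSZ}, convergence in $\AW$ is equivalent to convergence in the Hoover--Keisler topology, and to convergence in the Meyer--Zheng version of Aldous' topology. So Theorem \ref{thm:main} describes the relatively compact sets of these topologies too.

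By the same theorem, for an unbounded path metric $d$, convergence in the adapted distance $\AW_p$ of order $p$ means adapted weak convergence together with convergence of $p$-th moments. Hence $K$ is relatively compact for $\AW_p$ iff it is relatively compact for $\W_p$ and its averaged moduli, computed with $d\wedge1$, vanish uniformly.
\end{remark}

Aldous' original extended weak topology \cite{Al} is strictly finer. For $\mu\in\Prob(S)$ with $S=D([0,1];\R)$, let $\pp^\mu$ be the prediction process. This is the c\`adl\`ag version of the conditional law of $X$ given the right-continuous natural filtration. The extended weak topology is the initial topology of
\[
\mu\mapsto\mathcal E(\mu):=\Law^\mu\big((X(t),\pp^\mu_t)_{t\in[0,1]}\big),
\]
where $D([0,1];\R\times\Prob(S))$ carries the $J_1$-topology. The same modulus decides compactness here.

\begin{corollary}
A set $K\subseteq\Prob(S)$ is relatively compact in the extended weak topology iff $\mathcal E[K]$ is tight and $\lim_{\delta\searrow0}\sup_{\mu\in K}\Omega_\mu(\delta)=0$.
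\end{corollary}

\begin{proof}
For bounded Borel $g$, the monotone function $t\mapsto\E[P^\mu_t(g)^2]$ has only countably many discontinuities. Using a countable separating family of such $g$, we see that $\pp^\mu_t=P_t^\mu$ almost surely for all $t$ outside a countable set.

If $\mathcal E(\mu_n)\to\mathcal E(\mu)$, then $\I_t(\mu_n)\to\I_t(\mu)$ for all but countably many $t$, and so $\HH(\mu_n,\mu)\to0$. The two conditions are therefore necessary, by Prokhorov's theorem and Theorem \ref{thm:main}.

Conversely, assume both. Then $K$ is tight. By Theorem \ref{thm:main}, every sequence in $K$ has a subsequence $(\mu_n)$ such that $\mathcal E(\mu_n)$ converges, $\HH(\mu_n,\mu)\to0$ for some $\mu$, and $\I_t(\mu_n)\to\I_t(\mu)$ for almost every $t$. Couple $\mu$ and $\mu_n$ optimally. By \eqref{eq:regular} and Lemma \ref{lem:glue}(1), $\E\W(P_t^\mu,P_t^{\mu_n})\to0$ for almost every $t$. This also holds for $t=1$, where the conditional laws are Dirac measures at the paths. So the finite-dimensional distributions of $\mathcal E(\mu_n)$ converge to those of $\mathcal E(\mu)$ along a set of times which has full measure and contains $1$. This identifies the limit as $\mathcal E(\mu)$.
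\end{proof}

We finish with a class for which the criterion can be checked without any uniform regularity of the coefficients.

\begin{corollary}
Fix $d\ge1$ and $\lambda\in(0,1]$. Let $K\subseteq\Prob(C([0,1];\R^d))$ consist of the laws of all diffusions $\mathrm dX(t)=\Sigma(t,X(t))\dd W(t)$ with $X(0)=0$, where $W$ is a Brownian motion, $\Sigma$ is smooth with bounded derivatives and $\lambda I\le\Sigma\Sigma^\top\le\lambda^{-1}I$. Then $K$ is relatively compact for $\AW$.
\end{corollary}

\begin{proof}
Tightness follows from Kolmogorov's criterion. By the H\"older estimate of Krylov and Safonov \cite{KS}, there are $C$ and $\kappa\in(0,1)$, depending only on $d$ and $\lambda$, with the following property. The laws of $X(t+h)$ given $X(t)=z$ and given $X(t)=z'$ differ by at most $C(|z-z'|/\sqrt h)^\kappa$ in total variation.

Take two stopped paths at time $t$, at distance $r\in(0,1)$. Couple their continuations maximally at time $t+h$, and let them run together if they agree there. If $t+h>1$, take any coupling. On $[t,(t+h)\wedge1]$ each continuation has expected oscillation at most $C\sqrt h$. So the conditional laws have Wasserstein distance at most $r+C\sqrt h+C(r/\sqrt h)^\kappa$. The choice $\sqrt h=r^{\kappa/(1+\kappa)}$ and Jensen's inequality give $\Omega_\mu(\delta)\le C\delta^{\kappa/(1+\kappa)}$ for all $\mu\in K$. Now apply Theorem \ref{thm:main}.
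\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} D.~Aldous. \emph{Weak convergence and the general theory of processes}. Unpublished manuscript, Berkeley, 1981.

\bibitem{BBBE} J.~Backhoff-Veraguas, D.~Bartl, M.~Beiglb\"ock and M.~Eder. All adapted topologies are equal. \emph{Probab. Theory Related Fields} 178, 2020.

\bibitem{BBP} D.~Bartl, M.~Beiglb\"ock and G.~Pammer. The Wasserstein space of stochastic processes. arXiv:2104.14245.

\bibitem{BBPSZ} D.~Bartl, M.~Beiglb\"ock, G.~Pammer, S.~Schrott and X.~Zhang. The Wasserstein space of stochastic processes in continuous time. arXiv:2501.14135.

\bibitem{BLPW} J.~Blanchet, M.~Larsson, J.~Park and J.~Wiesel. Bounding adapted Wasserstein metrics. arXiv:2407.21492.

\bibitem{Ed} M.~Eder. Compactness in adapted weak topologies. arXiv:1905.00856.

\bibitem{HY} X.~He and F.~Yuan. Approximating It\^o processes in adapted Wasserstein distance with finite support laws. arXiv:2611.22282.

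\bibitem{He} M.~Hellwig. Sequential decisions under uncertainty and the maximum theorem. \emph{J. Math. Econom.} 25, 1996.

\bibitem{Ho} D.~Hoover. Convergence in distribution and Skorokhod convergence for the general theory of processes. \emph{Probab. Theory Related Fields} 89, 1991.

\bibitem{HK} D.~Hoover and H.~J.~Keisler. Adapted probability distributions. \emph{Trans. Amer. Math. Soc.} 286, 1984.

\bibitem{KT} A.~N.~Kolmogorov and V.~M.~Tikhomirov. $\eps$-entropy and $\eps$-capacity of sets in function spaces. \emph{Uspekhi Mat. Nauk} 14, 1959.

\bibitem{KS} N.~V.~Krylov and M.~V.~Safonov. A certain property of solutions of parabolic equations with measurable coefficients. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 44, 1980.

\bibitem{MPX} G.~Miller, R.~Peng and S.~C.~Xu. Parallel graph decompositions using random shifts. In \emph{Proceedings of SPAA}, 2013.

\bibitem{NW} N.~Nisan and A.~Wigderson. Hardness vs randomness. \emph{J. Comput. System Sci.} 49, 1994.

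\bibitem{PP} G.~Pflug and A.~Pichler. A distance for multistage stochastic optimization models. \emph{SIAM J. Optim.} 22, 2012.

\bibitem{Vi} C.~Villani. \emph{Optimal transport, old and new}. Springer, 2009.

\end{thebibliography}

\end{document}
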